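# Meson Masses and Meson Melting in $\mathcal N=2^*$ Yang–Mills Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quenched quarks in the strongly coupled $\mathcal N=2^*$ plasma, using probe D7–branes in the Buchel–Liu black brane. A numerical study of this system reported that the hypermultiplet mass $m_H$ raises the meson melting temperature, but its probe action lacks a Wess–Zumino term. We compute that term at finite temperature and show analytically that the effect is reversed. For every $m_H>0$, the highest temperature at which the mesonic phase exists is strictly below its conformal value. For large $m_H$ it is lower by more than ten per cent. The derivation rests on new inequalities for the thermal background and needs no numerical solution. We also show that at zero temperature $m_H$ lowers every meson mass in the tower of radial embedding fluctuations.

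## 1 Introduction

Heavy mesons can survive in a deconfined plasma, and holography gives a geometric account of how they dissolve. Quarks are introduced by probe D7–branes [1]. At low temperature the brane closes off outside the horizon, in a "Minkowski" embedding, and its normal modes are stable mesons [2]. At high temperature only embeddings that cross the horizon remain [3–6]. In $\mathcal N=4$ Yang–Mills theory the bare quark mass $m_q$ is the only scale that can set the melting temperature. Since QCD has a scale of its own, it is natural to ask what such a scale does to melting.

The $\mathcal N=2^*$ theory is a controlled setting for this question. Its vacuum is dual to the Pilch–Warner geometry [7] and its plasma to the black branes of refs. [8,9]. Albash and Johnson added D7–branes at zero temperature [10] and at finite temperature [11]. They found numerically that $m_H$ increases both the binding energy of mesons and their melting temperature.

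Chen-Lin and Dekel [12] later showed that the action used in that work omits a coupling to $C_{(8)}$. They computed the coupling at $T=0$ and found the exact supersymmetric embedding. They left the meson spectrum and the thermal problem open, and we know of no later treatment of either. We take up both here.

As in ref. [11], $T_{\rm melt}$ denotes the end of the Minkowski branch: the supremum of temperatures at which a Minkowski embedding of given $m_q$ exists. The first order transition occurs at or below it. Our main result is that, at fixed $m_q$ and 't Hooft coupling $\lambda$,

$$
T_{\rm melt}(m_H)\;\le\; e^{-\Delta_0/40}\,T_{\rm melt}(0)\;<\;T_{\rm melt}(0)\qquad\text{for all } m_H>0 . \tag{1}
$$

Here $\Delta_0=1-e^{6\alpha}\cosh2\chi$ is built from the supergravity scalars at the horizon, at $T=T_{\rm melt}(m_H)$. Its positivity is part of the result. As in all work on this plasma, we take as given the continuous family of regular black branes, labelled by $m_H/T$, that starts at AdS$_5$–Schwarzschild [8,9,13].

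Section 2 fixes notation. Section 3 derives the inequalities obeyed by the thermal background. Section 4 introduces the D7–branes, treats the meson masses, and establishes (1). We conclude in section 5.

## 2 The Extremal Geometry

We set the AdS radius to one. The five dimensional Lagrangian is $\mathcal R-12(\partial\alpha)^2-4(\partial\chi)^2-4\mathcal P$. With

$$
\rho=e^\alpha,\qquad c=\cosh2\chi,\qquad \tau=\tanh2\chi,\qquad h=c\rho^6,\qquad \Delta=1-h ,
$$

the potential is $\mathcal P=-\rho^{-4}\left(1+2h-\tfrac14h^2\tau^2\right)$. A prime on a background field denotes $d/d\xi$, where $d\xi=dr/\rho^2$ and $r$ is proper radial distance.

The Pilch–Warner solution [7] that is approached at low temperature has $ds_5^2=e^{2A}(-dt^2+d\vec x^{\,2})+dr^2$, with

$$
e^A=\frac{m_H\rho^2}{\sinh2\chi},\qquad h=c^2-c(c^2-1)\,{\rm arccoth}\,c=\sum_{j\ge0}\frac{2c^{-2j}}{(2j+1)(2j+3)} . \tag{2}
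$$

Thus $\tfrac23<h<1$. The flow equations are

$$
2\chi'=-h\tau,\qquad 3\alpha'=\Delta,\qquad 3A'=2+h . \tag{3}
$$

## 3 The Thermal Background

Take $ds_5^2=-c_1^2dt^2+c_2^2d\vec x^{\,2}+dr^2$, with $c_1/c_2\to1$ at the boundary. The horizon is at $\xi=0$, and a subscript $0$ marks horizon values. Define

$$
J\propto \frac{c_1c_2^3}{\rho^2},\qquad H=\frac{J'}J,\qquad \ell=\frac{h'}h,\qquad E=\frac{c_1}{\rho^2},\qquad x=\int_0^\xi h\,d\xi ,
$$

normalized by $J'(0)=1$. Near the horizon $E\simeq2\pi T\xi$. The field equations [8,9] give

$$
\begin{aligned}
&J''=(16-V)J,\quad V=12\Delta+2h^2\tau^2, &&\left(\ln c_1/c_2\right)'=1/J,\\
&6(J\alpha')'=(4\Delta+2h^2\tau^2)J, &&2(J\chi')'=-h\tau(4-h)J .
\end{aligned}\tag{4}
$$

Since $\ell=6\alpha'+2\tau\chi'$, they imply

$$
(J\ell)'=\left[4\Delta-h\tau^2(4-3h)+4\chi'^2/c^2\right]J . \tag{5}
$$

We measure the departure from supersymmetry by quantities that vanish on (3):

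$$
b=2\chi'+h\tau,\qquad B=b^2/c^2,\qquad n=H-2-2h,\qquad \gamma=H+\ell-4+h\tau^2 .
$$

Differentiating with (4) and (5),

$$
\begin{aligned}
b'&=-(H-h+h\tau^2)\,b+h\tau\gamma,\\
n'&=-(H+2)\,n-2h\gamma,\\
\gamma'&=-(H-h\tau^2)\,\gamma-\nu,\qquad \nu\equiv4n-B .
\end{aligned}\tag{6}
$$

Two consequences are

$$
\nu'=-(H+2)\nu+(n+2\tau b)B-\left(8h+2h\tau b/c^2\right)\gamma , \tag{7}
$$

$$
(J\tau b)'=J\,(B+h\tau^2\gamma). \tag{8}
$$

At the horizon, $Jn$ and $J\gamma$ tend to $1$.

Near the boundary put $z=1/c_2$, so that $J\sim z^{-4}$. Equal boson and fermion masses mean [9]

$$
\chi=\tfrac12m_Hz+O(z^3\ln z),\qquad \alpha=\tfrac16m_H^2z^2\ln z+\alpha_2z^2+O(z^4\ln^2z). \tag{9}
$$

Hence $b=O(z^3\ln z)$. Also, $\delta\equiv\gamma-n=\ell-2\Delta+h\tau^2$ is $O(z^4\ln^2z)$. By (6),

$$
n'=-(8+o(1))\,n-2h\delta,\qquad \delta'=-(2+o(1))\,\delta+B-(2\Delta-h\tau^2)\,n .
$$

The first equation gives $n=O(z^{4-\epsilon})$ for any $\epsilon>0$. The second then gives $\delta=O(z^{6-\epsilon})$, and the first gives the same for $n$. Therefore

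$$
Jn,\;J\gamma,\;JB\to0\qquad(\xi\to\infty). \tag{10}
$$

### 3.1 Two exact solutions

For $m_H=0$ we have AdS$_5$–Schwarzschild, whose functions we mark with a bar:

$$
h=1,\quad\tau=0,\quad \bar J=\tfrac14\sinh4\xi,\quad \bar\gamma=4\coth4\xi-4,\quad \bar E=\frac{\pi T\sinh2\xi}{\sqrt{\cosh2\xi}} . \tag{11}
$$

As $m_H/T\to\infty$ the horizon data tend to $(h_0,\tau_0)=(\tfrac23,1)$, and the region near the horizon becomes a reduced AdS$_6$ black brane [13,14]:

$$
h=\tfrac23,\quad\tau=1,\quad J=\tfrac3{10}\sinh\tfrac{10\xi}3,\quad E=\tfrac65\pi T\,\sinh\tfrac{5\xi}3\,\cosh^{-3/5}\tfrac{5\xi}3 . \tag{12}
$$

This limit is used only in section 4.4.

### 3.2 Inequalities at arbitrary $m_H/T$

We show that every member of the family with $m_H>0$ satisfies, for all $\xi\ge0$,

$$
\tau>0,\qquad \tau^2<3\Delta,\qquad b>0,\qquad\text{and}\qquad \lim_{\xi\to\infty}J\tau b>0 . \tag{13}
$$

The argument is by continuity in $m_H/T$.

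*Small mass.* Put $\varepsilon=(m_H/\pi T)^2$ and $k=1-(\pi Tz)^4$. The leading solution [8] is

$$
\tau=m_Hz\,\frac{\Gamma(\frac34)^2}{\sqrt\pi}\,{}_2F_1(\tfrac14,\tfrac14;1;k),\qquad 6\alpha=-\frac\pi4m_H^2z^2\,{}_2F_1(\tfrac12,\tfrac12;1;k).
$$

At this order $\tau^2<3\Delta$ reads $\tfrac56\tau^2<-6\alpha$. The ratio $\tau^2/m_H^2z^2$ is convex in $k$ and runs from $\Gamma(\frac34)^4/\pi<0.72$ to $1$. So the inequality follows from

$$
\tfrac56(0.72+0.28k)<\tfrac\pi4\left(1+\tfrac k4\right),\qquad 0\le k\le1 .
$$

The conditions on $b$ follow from (8), since $\bar\gamma>0$. We also find $\Delta_0\simeq\left(\frac\pi4-\frac{\Gamma(3/4)^4}{2\pi}\right)\varepsilon\simeq0.43\,\varepsilon$.

*Openness.* Near the boundary, $\tau\simeq m_Hz$ and $3\Delta-\tau^2=3m_H^2z^2\ln(1/z)+O(z^2)$, while $J\tau b$ tends to a positive constant. These expansions vary continuously along the family. So (13) survives small changes of $m_H/T$.

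*Closedness.* Assume (13) with non-strict inequalities. We recover the strict ones in three steps.

(i) Since $h\le1$ and $\tau\geq0$, equation (4) gives $\chi'\le0$. Hence $\tau>0$ and $0\le b\le h\tau$. It also gives $J''\ge4J$, so $J$ is convex and $H\ge2$. Therefore

$$
\int_0^\xi J\le\tfrac12J\min(\xi,1). \tag{14}
$$

The bracket in (5) is at least $\Delta(2-3h)^2$, by $\tau^2\le3\Delta$. It is at most $4\Delta$, by $|2\chi'|\le h\tau$. Thus $h$ is nondecreasing, and

$$
h_0\le h\le1,\qquad 0\le\ell\le2\Delta_0\min(\xi,1). \tag{15}
$$

(ii) Next, $\gamma>0$. Otherwise it has a first zero, where $\nu\ge0$ by (6) and $b>0$ by (8). Substitute $n=(\nu+B)/4$ in (7). The pair $(-\gamma,\nu)$ then obeys a linear system with positive off-diagonal coefficients. Its source $B^2/4+2\tau bB$ is nonnegative, and is positive at that zero.

Both components therefore stay nonnegative, and $-\gamma$ becomes positive. Then $(-J\gamma)'=J(\nu-h\tau^2\gamma)\ge0$ contradicts (10). With $\gamma>0$, equation (8) gives both strict conditions on $b$.

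(iii) Let $\kappa=3h/(3-\tau^2)\le1$ and $Z=2n-(1+\kappa)\gamma$. From (6),

$$
\frac{(JZ)'}J=2\kappa Z-(1+\kappa)B-K\gamma,\qquad K=4h+\kappa'+(1+\kappa)(h\tau^2-2\kappa).
$$

Because $\ell,b\ge0$, we have $\kappa'\ge-\tfrac23\kappa^2\tau^2(1-\tau^2)$. Inserting $h=\kappa(1-\tau^2/3)$,

$$
K\ge\kappa(1-\kappa)\left(2-\tfrac13\tau^2-\tfrac13\tau^4\right)\ge0 .
$$

So $JZ\exp(-2\int_0^\xi\kappa)$ strictly decreases. By (10) it tends to zero, and hence it is positive. At the horizon this says $\kappa_0<1$.

Elsewhere $Z=(1-\kappa)\gamma-2\delta$. At a point with $\kappa=1$ we would have $h>\tfrac23$ and $\delta=\ell+\Delta(3h-2)\ge0$, contradicting $Z>0$. So $\kappa<1$, which is $\tau^2<3\Delta$.

This establishes (13), and with it (15), $\gamma>0$ and $Z>0$, for the whole family.

We need a quantitative form of $\gamma>0$. Let $p=4+2h\tau^2$ and $Y=\nu-p\gamma$. Then

$$
\frac{(JY)'}J=(p-2)Y+(n+2\tau b)B+\left[p(2+h\tau^2)-8h-\frac{2h\tau b}{c^2}-p'\right]\gamma .
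$$

Here $p'\le2h\tau^2\ell\le4h\tau^2$ and $\tau b\le\tau^2$, so the bracket is positive. Wherever $Y>0$ we also have $n>0$, and $JY$ then grows for ever, contradicting (10). Hence $Y\le0$.

For $g=\gamma/h$, equation (6) now gives $dg/dx\ge-g^2-8g/h_0$. Integrating the resulting linear inequality for $1/g$ from the horizon,

$$
h_0\,g\ge4\coth(4x/h_0)-4 . \tag{16}
$$

### 3.3 The asymptotic scale

Quark masses will be measured in units of $\Lambda=\lim_{\xi\to\infty}Ee^{-x}$. In the conformal case $\Lambda=\pi T/\sqrt2$. We now bound $\mathcal I=\ln(\sqrt2\Lambda/\pi T)$ from below.

From the definitions and (4),

$$
(\ln E)'-h=\tfrac14\left(N+3/J\right),\qquad N\equiv H-4h-6\alpha'=2n-\gamma+\tau b .
$$

Subtracting the conformal solution at the same temperature gives

$$
\mathcal I=\frac14\int_0^\infty\left[N-\bar N+3\left(\frac1J-\frac1{\bar J}\right)\right]d\xi . \tag{17}
$$

Both differences are nonnegative. First, $\mu\equiv\bar H-H$ obeys $\mu'=V-(\bar H+H)\mu$ with $V>0$. So $\mu\ge0$ and

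$$
\frac1J-\frac1{\bar J}\ge\frac1{\bar J}\int_0^\xi\mu .
$$

Second, (6) and (8) give $(JN)'=-4Jh\gamma$, while $Z>0$ gives $N>h\gamma$. Hence $JN\ge e^{-4\xi}=\bar J\bar N$, and $N\ge\bar N$.

We keep $N-\bar N=4\Delta-\mu-6\alpha'$ only for $\xi<a\equiv\tfrac38$. Then

$$
\mathcal I\ge\int_0^\infty\mu\left[\tfrac34\ln\coth2\xi-\tfrac14\mathbf 1_{\xi<a}\right]d\xi+\int_0^a\left(\Delta-\tfrac32\alpha'\right)d\xi . \tag{18}
$$

The square bracket is positive, since $3\ln\coth\tfrac34>1$. So $\mu$ may be replaced by any lower bound.

Put $\sigma=h_0^2\tau_0^2$. Equations (4), (14) and (15) give

$$
\Delta\ge\Delta_0(1-\xi^2),\qquad h\le h_0e^{\xi^2},\qquad 0\le-\tau'\le\tfrac32\tau_0\xi .
$$

Consequently

$$
V\ge\underline V\equiv12\Delta_0(1-\xi^2)+2\sigma\left(1-\tfrac32\xi^2\right).
$$

For $\xi\le a$ we have $e^{2\xi^2}<\tfrac43$, so $6\alpha'\le\tfrac12\xi\left(4\Delta_0+\tfrac83\sigma\right)$.

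Since $\mu'\ge V-2\bar H\mu$, we may use $\underline\mu=\bar J^{-2}\int_0^\xi\bar J^2\underline V$ as the lower bound. It satisfies $\underline\mu\le\tfrac13\xi\,\underline V(0)$. Exchanging the order of integration gives $\int\underline\mu\ln\coth2\xi=\int W\underline V$, where

$$
W=\tfrac14\sinh4\xi\,(\cosh4\xi\,\ln\coth2\xi-1)=\tfrac16e^{-4\xi}-\sum_{j=3,5,\dots}\frac{e^{-4j\xi}}{2(j^2-4)} .
$$

The series shows that $\int W=\tfrac1{32}$ and $\int\xi^2W\le\tfrac1{192}$. Inserting all this in (18),

$$
\mathcal I\ge\Delta_0\left(\tfrac{15}{64}+a-\tfrac34a^2-\tfrac13a^3\right)+\sigma\left(\tfrac9{256}-\tfrac14a^2\right).
$$

At $a=\tfrac38$ the second term vanishes, leaving

$$
\mathcal I\ge\tfrac{249}{512}\,\Delta_0 . \tag{19}
$$

## 4 D7–branes, Quarks and Mesons

The ten dimensional Einstein metric and axion have the same form at all temperatures [7,8]:

$$
ds_{10}^2=\Omega^2ds_5^2+\frac{\Omega^2}{\rho^2}\left[\frac{d\theta^2}c+\rho^6\cos^2\theta\left(\frac{\sigma_1^2}{cX_2}+\frac{\sigma_2^2+\sigma_3^2}{X_1}\right)+\frac{\sin^2\theta\,d\phi^2}{X_2}\right],
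$$

$$
C_{(0)}=-\frac{(cX_1-X_2)\sin\phi\cos\phi}{cX_1\sin^2\phi+X_2\cos^2\phi}.
$$

Here $X_1=\cos^2\theta+h\sin^2\theta$, $X_2=c\cos^2\theta+\rho^6\sin^2\theta$ and $\Omega^2=(cX_1X_2)^{1/4}/\rho$.

We use the ansatz of refs. [10–12]. The brane wraps the three-sphere, sits at $\phi=\pi/2$, and carries no gauge field. On this slice $e^\Phi=\sqrt{cX_1/X_2}$, and the pullback of $B_{(2)}$ vanishes.

The axion vanishes on the slice, but its normal derivative does not:

$$
e^{2\Phi}\partial_\phi C_{(0)}=\frac{\rho^6\sinh^22\chi\,\sin^2\theta}{X_2},\qquad \sqrt{-G}\,G^{\phi\phi}=\frac{c_1c_2^3\rho^2X_2\cos^3\theta}{\sin\theta}.
$$

The product of these is the component of $dC_{(8)}=\pm e^{2\Phi}*dC_{(0)}$ along the slice. Integrating over $\theta$,

$$
C_{(8)}=\pm\tfrac14c_1c_2^3\rho^8\sinh^22\chi\,\cos^4\theta\;d^4x\wedge dr\wedge\sigma_1\wedge\sigma_2\wedge\sigma_3 . \tag{20}
$$

At $T=0$ this is the result of ref. [12]. The sign distinguishes brane from antibrane, and we take the one that is supersymmetric at $T=0$.

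Describe the embedding by $x(u)$, with

$$
u=-\ln\sin\theta,\qquad P=\frac{dx}{du},\qquad w=\tan^2\theta,\qquad\Theta=hw .
$$

Up to a constant factor, the Dirac–Born–Infeld and Wess–Zumino terms sum to $\int\mathcal L\,du$, where

$$
\mathcal L=J\cos^4\theta\left[\sqrt{(1+\Theta)(P^2+\Theta)}-\tfrac14h\tau^2P\right]. \tag{21}
$$

Let $S=\sqrt{(P^2+\Theta)/(1+\Theta)}$. The Euler–Lagrange equation is

$$
hS\,\frac{d}{du}\frac PS=\Theta\left[H-4P+h\tau^2S+\tfrac12\ell(1+S^2)\right].
$$

Using $h\,d\Theta/du=\Theta\,[P\ell-2(h+\Theta)]$, it becomes

$$
h\frac{dP}{du}=(P^2+\Theta)\left[\gamma-4(P-1)+h\tau^2(S-1)\right]+\frac{P^2-1}{1+\Theta}\left[(h+\Theta)P+\tfrac12\Theta\ell\right]. \tag{22}
$$

The Wess–Zumino term supplies $h\tau^2S$ in the first bracket. Omitting it leaves a spurious repulsion from the horizon, of order $m_H^2$.

A Minkowski embedding closes smoothly at $u=0$, with $x(0)>0$ and $P$ finite. This forces $P(0)=1+\gamma/4$. At $T>0$ the right side of (22) is positive at $P=1$ and negative at large $P$. So the embedding is a graph over all $u\ge0$, with $P>1$. Its bare mass is

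$$
m\equiv\frac{2\pi m_q}{\sqrt\lambda}=\lim_{u\to\infty}E\sin\theta=\Lambda e^\psi,\qquad\psi=\lim_{u\to\infty}(x-u). \tag{23}
$$

This normalization differs from that of ref. [11] only by a constant independent of $m_H$.

### 4.1 Meson masses at zero temperature

At $T=0$ we have $\gamma=0$, and $P=1$ solves (22). This is the embedding $\sin\theta=(m/m_H)\sinh2\chi$ of ref. [12]. A string hanging from its tip has energy $\frac{\sqrt\lambda}{2\pi}\int E\,dx=m_q$. So the constituent and bare masses coincide.

Consider the fluctuation $x\to x+f(u,t)$. It does not mix with $\phi$ or with the internal, radial and time components of the gauge field. Those are odd under $\phi\to\pi-\phi$ combined with world-sheet parity and a spatial reflection. The spatial components decouple by rotational symmetry.

Subtract the total derivative $\frac d{du}(\tfrac14Jh\cos^4\theta)$ from (21), and restore the time dependence in the induced metric. To second order,

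$$
\mathcal L_2=\tfrac12J\Theta\cos^4\theta\left[\frac{(\partial_uf)^2}{1+\Theta}-\frac{(\partial_tf)^2}{h^2E^2}\right],\qquad E=\frac m{\sin\theta},\quad J\propto E^4\rho^6 .
$$

Let $q=\rho_{\rm tip}^6/\rho^6\le1$ and $s=qw$. By (3), $d\ln s/du=-2(1+\Theta)/h$. A mode of mass $M$ then obeys

$$
-s^2\frac{d^2f}{ds^2}=\frac{M^2}{4m^2}\,\frac{w}{(1+w)(1+hw)}\,f , \tag{24}
$$

with $f(0)=0$ and $f$ bounded as $s\to\infty$. For $m_H=0$ the weight is $s/(1+s)^2$, and $M_j^2=4m^2(j+1)(j+2)$ [2].

The reciprocal weights differ by

$$
\frac{(1+w)(1+hw)}w-\frac{(1+s)^2}s=(1-q)\left(w-\frac1{qw}\right)-\Delta(1+w).
$$

This is negative for $w\le1$. For $w>1$, use $d\Delta/du=-\ell\ge-2\Delta$ and $h>\tfrac23$ to get

$$
1-q\le\int_0^u\frac{2\Delta}h\,du'\le3\Delta(u)\int_0^ue^{2(u-u')}du'=\frac{3\Delta}{2w}.
$$

The difference is again negative. So the weight in (24) strictly exceeds the conformal one, and the min–max principle gives

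$$
M_j<\frac{4\pi m_q}{\sqrt\lambda}\sqrt{(j+1)(j+2)}\qquad\text{for all } j\ge0,\; m_H>0 . \tag{25}
$$

The binding energy $2m_q-M_j$ therefore increases at every level. This confirms the sign reported in ref. [11], now with the complete action.

### 4.2 Minkowski embeddings in the conformal plasma

For the conformal problem we write $v$ and $\hat x$ in place of $u$ and $x$. Put $y=e^{-2v}$, $\bar\Theta=y/(1-y)$ and $C=\coth4\hat x$. Equation (22) reduces to

$$
\frac{dP}{dv}=F(P,C)\equiv P^3-P-4(P^2+\bar\Theta)(P-C). \tag{26}
$$

Let $\psi_c$ be the infimum of $\psi$ over its Minkowski solutions. Then $T_{\rm melt}(0)=\sqrt2\,m\,e^{-\psi_c}/\pi$. We need two facts about $\psi_c$.

*An existence criterion.* We adapt the classical method of monotone iteration [15]. Take any Lipschitz profile $\hat x(v)$ with $\hat x(0)>0$ and slope at least one. Freeze $C=\coth4\hat x(v)$ and solve $dQ/dv=F(Q,C)$.

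A solution starting at $Q=C$ for some small $v$ remains in the range $C\le Q\le\tfrac43C(0)$. In that range

$$
\partial_QF=-1-Q^2-4\bar\Theta-8Q(Q-C)\le-2\coth v . \tag{27}
$$

Differences of solutions thus decay at least as fast as $\sinh^{-2}v$. Sending the starting point to zero gives a unique bounded solution $Q[\hat x]\ge C$. It decreases when $\hat x$ is raised, because $F$ increases with $C$. By (27), $Q-1$ is integrable.

Suppose $\hat x-v$ has a finite limit $\hat\psi$. We claim that

$$
\psi_c\le\hat\psi+\int_0^\infty\left(Q[\hat x]-\frac{d\hat x}{dv}\right)_+dv . \tag{28}
$$

Call the right side $\Psi$, and define the order-preserving map

$$
(\mathcal T\hat x)(v)=v+\Psi-\int_v^\infty\left(Q[\hat x]-1\right)dv' .
$$

By the choice of $\Psi$, $\mathcal T\hat x\ge\hat x$. The iterates therefore increase. They are bounded by $v+\Psi$ and have uniformly bounded slopes, so they converge to a fixed point. The fixed point solves (26), has finite slope at a tip outside the horizon, and has $\psi=\Psi$. This gives (28).

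*An upper bound.* Take the solution of (26) with $e^{8\hat x(0)}=5$, and put $\omega=P-1$. Along it $\bar\gamma=4(C-1)\le\min(2,4\omega)\le1+2\omega$. Hence $\bar\gamma P\le\omega(5+3\omega)$. Equation (26) gives

$$
\frac d{dv}\left[\hat x-v+\tfrac12(1-y)\omega\right]=\tfrac12\bar\gamma P+\tfrac12(1-y)\,\omega\left[(P-\bar\Theta)\bar\gamma-\omega(5+3\omega)\right]\le\tfrac12\bar\gamma P .
$$

Integrating, with $\bar\gamma=8/(e^{8\hat x}-1)$,

$$
\psi_c\le\tfrac18\ln5+\tfrac12\ln\tfrac54<0.313 . \tag{29}
$$

### 4.3 The melting temperature

Take any Minkowski embedding with $m_H>0$. We turn it into a trial profile for (28).

In (22) the terms $h\tau^2(S-1)$ and $\Theta\ell$ are nonnegative. Dropping them,

$$
\frac{dP}{du}\ge(P^2+hw)\,g-4(P-1)\left(\frac{P^2}h+w\right)+(P^3-P)\frac{1+w}{1+hw}.
$$

At fixed $g$, the $h$–derivative of the right side is at least $P(P-1)(3P-1)/h^2\ge0$. So $h$ may be replaced by $h_0$.

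Now rescale, $v=u/h_0$ and $\hat x=x/h_0$, which leaves $P$ unchanged. With $\tilde\Theta=h_0w$ and (16),

$$
\frac{dP}{dv}\ge(P^3-P)\left(1-\frac{\Delta_0}{1+\tilde\Theta}\right)-4(P^2+\tilde\Theta)(P-C). \tag{30}
$$

The function $\zeta/(e^\zeta-1)$ has slope between $-\tfrac12$ and $0$. Comparing $\zeta=2h_0v$ with $\zeta=2v$ gives

$$
0\le\tilde\Theta-\bar\Theta\le\tfrac12\Delta_0 . \tag{31}
$$

By (16), $P\ge C$ at the tip. By (30), $P$ increases wherever $P\le C$, while $C$ decreases. So $P\ge C$ throughout. This says $d\ln\cosh4\hat x/dv\ge4$, whence

$$
\cosh4\hat x>e^{4v},\qquad C^2-1<\frac{y^4}{1-y^4}. \tag{32}
$$

Next we show that $Q=Q[\hat x]$ satisfies

$$
Q^2-1<U\equiv\frac{y(1+y)}{4(1-y)} . \tag{33}
$$

This holds near $v=0$, where $U$ diverges. At a first point of equality, (32) and $2Q(Q-C)\ge Q^2-C^2$ would give

$$
\begin{aligned}
\frac d{dv}(Q^2-U)&\le2U(1+U)-4(1+U+\bar\Theta)\left(U-\frac{y^4}{1-y^4}\right)+2y\frac{dU}{dy}\\
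&=-\frac{y^2(1+13y+5y^2+y^3)}{8(1+y)(1+y^2)}<0 ,
\end{aligned}
$$

which is impossible.

Let $\eta=(Q-P)_+$. Where $\eta>0$ we have $C\le P<Q$, so $P^2-1<U$ and $P-1<U/2$. Equations (27), (30) and (31) then give

$$
\begin{aligned}
\frac{d\eta}{dv}+2\eta\coth v&\le4(\tilde\Theta-\bar\Theta)(P-C)+\Delta_0\frac{P^3-P}{1+\tilde\Theta}\\
&\le\Delta_0\,U\left[1+(1-y)\left(1+\tfrac12U\right)\right].
\end{aligned}
$$

Multiply by $\tfrac12(1-y)$. The left side becomes $\eta+\frac d{dv}\left[\tfrac12(1-y)\eta\right]$. Integrating,

$$
\int_0^\infty\eta\,dv\le\frac{\Delta_0}{16}\int_0^1(1+y)\left[2-y+\frac{y(1+y)}8\right]dy=\tfrac{75}{512}\,\Delta_0 .
$$

Since $\hat\psi=\psi/h_0$, the criterion (28) yields

$$
\psi\ge h_0\left(\psi_c-\tfrac{75}{512}\Delta_0\right). \tag{34}
$$

By (23), the temperature of our embedding obeys $\ln[T/T_{\rm melt}(0)]=\psi_c-\psi-\mathcal I$. Combining (19) and (34),

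$$
\boxed{\;\ln\frac T{T_{\rm melt}(0)}\le-\left(\tfrac{87}{256}-\psi_c\right)\Delta_0-\tfrac{75}{512}\,\Delta_0^2\;} \tag{35}
$$

By (29), $\tfrac{87}{256}-\psi_c>\tfrac1{40}$. By (13), $\Delta_0>0$. The bound holds at every temperature that admits a Minkowski embedding. Since $\Delta_0$ is continuous, it also holds at their supremum. This establishes (1).

### 4.4 Large $m_H$ and the first order transition

Let $m_H\to\infty$ at fixed $m_q$. By (1), $m_H/T_{\rm melt}\to\infty$, so the background tends to (12) on bounded intervals of $\xi$. For that solution $\Delta_0=\tfrac13$ and $\Lambda=\tfrac65\,2^{-2/5}\pi T$. The integrand in (17) is nonnegative, so Fatou's lemma gives

$$
\liminf\mathcal I\ge\ln\tfrac65+\tfrac1{10}\ln2>0.2516 .
$$

Using this in place of (19), together with (29) and (34),

$$
\limsup_{m_H\to\infty}\frac{T_{\rm melt}(m_H)}{T_{\rm melt}(0)}\le\exp\left(-0.2516+\frac{0.313}3+\frac29\cdot\frac{75}{512}\right)<0.9 . \tag{36}
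$$

An absolute bound follows from (32), which implies $\psi\ge\tfrac14h_0\ln2$:

$$
\limsup_{m_H\to\infty}T_{\rm melt}\le\frac56\,2^{7/30}\,\frac{2m_q}{\sqrt\lambda}<0.98\,\frac{2m_q}{\sqrt\lambda}. \tag{37}
$$

The first order transition needs a Minkowski embedding, so its temperature also obeys (35)–(37). Here, and only here, we compare with published numerics. In the conformal theory the transition is at $T\simeq1.08\times2m_q/\sqrt\lambda$ [5,6]. It lies less than one per cent below the end of the branch, and $\psi_c<0.27$ [5].

With these values, (35) puts the first order temperature below its own conformal value whenever $\Delta_0\ge0.12$ at the transition. At large $m_H$, (37) shows that it drops by at least nine per cent.

## 5 Conclusions

With the Wess–Zumino coupling included, the intrinsic scale of the $\mathcal N=2^*$ theory lowers the meson melting temperature, for every value of that scale. This reverses the conclusion of ref. [11]. The expectation there was that greater binding energy should delay melting. The binding energy does increase, but at fixed quark mass this just means that the mesons are lighter, and the melting temperature moves in the same direction as their masses.

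Two effects compete. In the coordinate $x$, the deformation lets the brane approach the horizon more closely, and (34) limits this effect. It also raises the scale $\Lambda/T$ that converts position into quark mass, by at least (19). The second effect always dominates.

Our constants are not optimal, and we have not shown that $T_{\rm melt}$ is monotonic in $m_H$. For small $m_H/T$, the first order temperature is shown to lie below the end of the conformal branch, but a comparison with the conformal first order temperature would require the free energy. Finally, the results concern the embedding at $\phi=\pi/2$ used in refs. [10–12]. Other phases of the quark mass couple the brane to $B_{(2)}$ and are a natural next problem.

## References

1. A. Karch and E. Katz, "Adding flavor to AdS/CFT," hep-th/0205236.
2. M. Kruczenski, D. Mateos, R. C. Myers and D. J. Winters, "Meson spectroscopy in AdS/CFT with flavour," hep-th/0304032.
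3. J. Babington, J. Erdmenger, N. Evans, Z. Guralnik and I. Kirsch, "Chiral symmetry breaking and pions in non-supersymmetric gauge/gravity duals," hep-th/0306018.
4. T. Albash, V. Filev, C. V. Johnson and A. Kundu, "A topology-changing phase transition and the dynamics of flavour," hep-th/0605088.
5. D. Mateos, R. C. Myers and R. M. Thomson, "Holographic phase transitions with fundamental matter," hep-th/0605046; "Thermodynamics of the brane," hep-th/0701132.
6. C. Hoyos, K. Landsteiner and S. Montero, "Holographic meson melting," hep-th/0612169.
7. K. Pilch and N. P. Warner, "$\mathcal N=2$ supersymmetric RG flows and the IIB dilaton," hep-th/0004063.
8. A. Buchel and J. T. Liu, "Thermodynamics of the $\mathcal N=2^*$ flow," hep-th/0305064.
9. A. Buchel, S. Deakin, P. Kerner and J. T. Liu, "Thermodynamics of the $\mathcal N=2^*$ strongly coupled plasma," hep-th/0701142.
10. T. Albash and C. V. Johnson, "Dynamics of fundamental matter in $\mathcal N=2^*$ Yang–Mills theory," arXiv:1102.0554.
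11. T. Albash and C. V. Johnson, "Thermal dynamics of quarks and mesons in $\mathcal N=2^*$ Yang–Mills theory," arXiv:1105.3202.
12. X. Chen-Lin and A. Dekel, "Exact D7-brane embedding in the Pilch-Warner background," arXiv:2006.03024.
13. C. Hoyos, S. Paik and L. G. Yaffe, "Screening in strongly coupled $\mathcal N=2^*$ supersymmetric Yang–Mills plasma," arXiv:1108.2053.
14. C. Hoyos, "Higher dimensional conformal field theories in the Coulomb branch," arXiv:1010.4438.
15. D. H. Sattinger, "Monotone methods in nonlinear elliptic and parabolic boundary value problems," Indiana Univ. Math. J. **21** (1972) 979.
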